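\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Reg}{\mathrm{Reg}}

\title{Tight Randomness Bounds for Free Order Multiple-Choice Secretary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An adversary hides nonnegative numbers in $n$ labeled boxes. We open the boxes in an order drawn from a distribution of our choice and may keep $k$ numbers, deciding on each one as soon as it is revealed. The aim is to maximize their sum. This is the \emph{free order multiple-choice secretary problem}. With a uniformly random order, the optimal competitive ratio is $1-\Theta(1/\sqrt k)$. The best known low-entropy solution, due to Hajiaghayi, Kowalski, Krysta and Olkowski, has ratio $1-O(\sqrt{\log k/k})$ and entropy $O(\log\log n)$, and requires $k<\log n/\log\log n$.

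We remove both the factor $\sqrt{\log k}$ and the restriction on $k$. For every $k\le n$, a deterministic threshold algorithm attains the optimal ratio $1-O(1/\sqrt k)$ on a distribution of entropy $\log\log n+O(\log k)$ that is computable in deterministic polynomial time. The same algorithm attains this ratio on a suitable list of only $\lceil k\ln(en/k)\rceil$ orders.

We also prove a matching lower bound, valid for all algorithms. For $k\le n/2$ and $C/\sqrt k\le\eps\le\eps_0$, where $C$ and $\eps_0$ are absolute constants, the number of orders needed for ratio $1-\eps$ is $\Theta(\eps^{-2}\log(n/k))$. This determines the number of random bits up to an additive constant. For the optimal ratio it is $\log\log\binom nk\pm O(1)$.
\end{abstract}

\section{Introduction}

In the free order multiple-choice secretary problem, $n$ boxes with unknown contents are opened one at a time, in an order selected by the algorithm. The algorithm may keep $k$ of the numbers it finds, and it cannot return to a box that it has passed. A fixed order is easily defeated, so the order has to be random. Kleinberg~\cite{Kle05} showed that under a uniformly random order one can collect a $1-O(1/\sqrt k)$ fraction of the sum of the $k$ largest numbers, and that this error term is optimal. A uniformly random order, however, costs $\Theta(n\log n)$ random bits. This leads to the question studied here:

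\begin{center}
\emph{How much randomness does the optimal competitive ratio require?}
\end{center}

Kesselheim, Kleinberg and Niazadeh~\cite{KKN15} began the study of such questions. They proved that entropy $\Theta(\log\log n)$ is necessary and sufficient for a constant success probability when $k=1$. With entropy $O(\log\log n)$ they also obtained ratio $1-O(k^{-1/3})-o(1)$ for very slowly growing $k$. Hajiaghayi, Kowalski, Krysta and Olkowski~\cite{HKKO22,HKKO24} improved this to $1-4\sqrt{\log k/k}$ for all $k<\log n/\log\log n$. To our knowledge, this is the best previous result. In~\cite{HKKO24} they ask for the minimum entropy that permits a nearly optimal ratio, and for how large $k$ can be.

We obtain the optimal ratio for every $k$. We also determine, up to a constant factor, how many orders are needed to reach a given small error.

\subsection{Preliminaries}

\noindent\textbf{Notation.}
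The items (boxes) form the set $[n]=\{1,\dots,n\}$, and item $i$ has value $v(i)\ge0$. Ties are broken by labels, so the items have distinct \emph{ranks}, with rank $1$ the best. For real $y$, let $S(y)$ be the set of items of rank at most $y$. We write $\Pi_n$ for the set of orders (permutations) of $[n]$. The entropy of a distribution $\cD$ on $\Pi_n$ is $\cH(\cD)=\E_{\pi\sim\cD}\log(1/\cD(\pi))$. We identify a multi-set $\cL$ of orders with the uniform distribution on it, whose entropy is at most $\log|\cL|$. The logarithms $\log$ and $\ln$ have bases $2$ and $e$.

\smallskip\noindent\textbf{Problem and competitive ratio.}
We use the model of~\cite{KKN15,HKKO22}. The adversary sees the algorithm and $\cD$, and fixes the values. Then an order $\pi\sim\cD$ is drawn, before any box is opened. The algorithm inspects the items in this order and irrevocably accepts at most $k$ of them. Requiring exactly $k$ changes nothing, because unused capacity can be spent on the last items. Let $\mathrm{ALG}$ be the accepted sum and $\mathrm{OPT}$ the sum of the $k$ largest values. The algorithm has \emph{competitive ratio} $\alpha$ if $\E[\mathrm{ALG}]\ge\alpha\,\mathrm{OPT}$ for all values. Its \emph{regret} is $\mathrm{OPT}-\mathrm{ALG}\ge0$.

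\smallskip\noindent\textbf{Threshold algorithms.}
A \emph{multiple-threshold algorithm} cuts the order into phases at fixed checkpoints, and computes the thresholds of each phase from the values seen earlier. Ours has several thresholds per phase, each with a quota. At any moment, it accepts exactly the items that beat the lowest threshold with unused quota.

\smallskip\noindent\textbf{Sampling without replacement.}
Let $S\subseteq[n]$ be fixed, let $U$ be a uniformly random $u$-element subset of $[n]$, and put $X=|S\cap U|$ and $\nu=\E X$. By Hoeffding~\cite[Theorem~4]{Hoe63}, $\E\phi(X)\le\E\phi(X')$ for every continuous convex $\phi$, where $X'$ is binomial with parameters $u$ and $|S|/n$. Hence $X$ inherits Bernstein's inequality and the fourth moment bound of the binomial distribution:
\begin{equation}\label{eq:hyper}
\Pr[|X-\nu|\ge t]\le2\exp\Big(-\frac{t^2}{2\nu+2t/3}\Big),
\qquad
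\E(X-\nu)^4\le3\nu^2+\nu .
\end{equation}

\section{Our results and techniques}

\paragraph{Main contribution: algorithmic results.}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all $k\le n$ and $C/\sqrt k\le\eps<1$. A deterministic multiple-threshold algorithm has competitive ratio $1-\eps$ when its order is drawn uniformly from either of the following multi-sets:
\begin{enumerate}
\item[(a)] a multi-set of $O(\eps^{-2}\log(2n/k))$ orders, which a randomized $\mathrm{poly}(n)$-time procedure finds with probability at least $0.9$;
\item[(b)] a multi-set of $O(\eps^{-12}\log n)$ orders, which is computable in deterministic $\mathrm{poly}(n)$ time.
\end{enumerate}
In particular, the ratio
\[
1-\frac{C}{\sqrt k}
\]
is attained with at most $\lceil k\ln(en/k)\rceil$ orders in case (a), and with entropy at most $\log\log n+6\log k+O(1)$ in case (b).
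\end{theorem}

The proof is completed in Section~\ref{sec:application}. The procedure in (a) is run only once. When it succeeds, its output works for all values, including values chosen by an adversary who has seen that output.

\medskip\noindent\textbf{Optimality of our results vs previous results.}
Part (b) keeps the deterministic algorithm and the deterministic polynomial-time construction of~\cite[Theorem~1]{HKKO22}, and strengthens that theorem in two ways. First, the error drops from $O(\sqrt{\log k/k})$ to $O(1/\sqrt k)$, which is optimal even with unlimited randomness~\cite{Kle05}. Second, every $k\le n$ is allowed, and the entropy stays $O(\log\log n)$ for all $k\le(\log n)^{O(1)}$. By Theorem~\ref{thm:lower} below, this is the entire range of $k\le n/2$ in which entropy $O(\log\log n)$ can give the optimal ratio.

By the same theorem, the entropy in (b) is optimal up to a constant factor, and in (a) even the number of orders is optimal up to a constant factor. We do not know how to reach the size in (a) in deterministic polynomial time. We have not optimized the constants, so these comparisons concern $k$ above an absolute constant.

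\medskip\noindent\textbf{Technical contributions.}
The proof of Theorem~\ref{thm:main} has three steps.

\smallskip\noindent\textbf{1. Balanced distributions} (Section~\ref{sec:balanced}).
The construction in~\cite{HKKO22} preserves the probabilities of events that involve all $k$ best items. We ask only for a weak, polynomial tail bound on the number of items of a fixed set that fall between two checkpoints.

\smallskip\noindent\textbf{2. Small balanced multi-sets} (Section~\ref{sec:constructions}).
A short random list of orders satisfies this tail bound for all sets at once. The bound also follows from conditions on four items at a time. There are only polynomially many such conditions, whatever $k$ is, so they can be derandomized without a dimension reduction.

\smallskip\noindent\textbf{3. An algorithm that needs only balance} (Section~\ref{sec:application}).
The factor $\sqrt{\log k}$ in~\cite{HKKO22} is the price of making the budget last with high probability. We let quotas overflow and bound the expected damage. An overflow must not hurt the best few items, which may carry nearly all of the value. We therefore divide the items into dyadic classes by estimated rank, and give each class a reserve that shrinks more slowly than the class does.

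\paragraph{Lower bounds.}
In the next theorem the algorithm may know the order and the labels, use the numerical values, and have unlimited internal randomness.

\begin{theorem}\label{thm:lower}
There is an absolute constant $\eps_0>0$ such that the following holds for all $k\le n/2$ and $1/\sqrt k\le\eps\le\eps_0$. If an algorithm has competitive ratio $1-\eps$ when its order is drawn from $\cD$, then the support of $\cD$ has size $\Omega(\eps^{-2}\log(n/k))$, and
\[
\cH(\cD)\ \ge\ \Big(1-\frac{\eps}{2\eps_0}\Big)\log\log\frac nk+2\log\frac1\eps-O(1).
\]
\end{theorem}

Two lower bounds on entropy are given in~\cite{HKKO22}. The first is $\frac{1-\eps}{9}\log\log n$, for $k\le\log^an$ with a constant $a<1$. The second is $\Omega(\min\{\log\frac1\eps,\log\frac n{2k}\})$, for wait-and-pick algorithms, which have one checkpoint and one threshold. Unlike those bounds, Theorem~\ref{thm:lower} needs $\eps$ to be small. In return, it covers all algorithms and values of $k$ up to $n/2$, and it matches Theorem~\ref{thm:main}.

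\begin{corollary}\label{cor:tight}
Let $k\le n/2$ and $C/\sqrt k\le\eps\le\eps_0$. The smallest support size that allows competitive ratio $1-\eps$ is $\Theta(\eps^{-2}\log(n/k))$. For $\eps=C/\sqrt k$ this is $\Theta(\log\binom nk)$. If $\eps\ge2C/\sqrt k$, the smallest entropy that allows ratio $1-\eps$ is
\[
(1-\Theta(\eps))\log\log\frac nk+2\log\frac1\eps\pm O(1).
\]
\end{corollary}

\noindent\textbf{Technical contributions.}
The general lower bounds of~\cite{KKN15,HKKO22} use semitone sequences of length at most $\log n$, and so give nothing when $k\ge\log n$. We instead attach a hidden random sign to each order. The sign changes, by a factor $e^{\pm\delta}$, the probability that an item in the second half of that order is valuable. The first half of the order does not tell the algorithm whether the valuable items will exceed its budget or fall short of it, and this costs $\Omega(\delta k)$. The main point is that $\Theta(\delta^{-2}\log(n/k))$ such changes can be superimposed in one instance before the probabilities reach $1$. The details are in Section~\ref{sec:lower}.

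\section{Further related work}

\paragraph{Secretary problems and prophet inequalities.}
Our checkpoints double, as in the algorithms of Kleinberg~\cite{Kle05} and of Agrawal, Wang and Ye~\cite{AWY14}, and in the algorithm of Gupta and Singla~\cite{GS20} that is used in~\cite{HKKO22}. The rule of charging an item to the highest available threshold that it beats comes from the Rehearsal algorithm of Azar, Kleinberg and Weinberg~\cite{AKW14} for single-sample prophet inequalities. Our reserves and our analysis are different. Instances with three value levels, in which the middle level is the difficult one, are a known way to force a loss of order $\sqrt k$ under fully random arrivals; see~\cite{Kle05,AG19}, and~\cite{MMSWW26} for a recent treatment in terms of regret. We use such instances in the last step of our lower bound.

\paragraph{Pseudorandomness.}
Balance is a sampling property, and samplers are closely related to extractors~\cite{Zuc97}. Section~\ref{sec:random} adapts the usual probabilistic construction of these objects. The quantity $\eps^{-2}\log(n/k)$ is also the optimal degree of an extractor, by a theorem of Radhakrishnan and Ta-Shma~\cite{RT00}. We do not use that theorem, since a secretary algorithm is not obliged to treat a prefix of its order as a representative sample. Our condition on four items is a variant of the block-independence property of~\cite{KKN15}. We enforce it with a pessimistic estimator~\cite{Rag88,You95}, fixing each order position by position as in~\cite{HKKO22}.

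\section{Balanced distributions for threshold algorithms}\label{sec:balanced}

Throughout Sections~\ref{sec:balanced}--\ref{sec:application} we fix a parameter $\eta=2^{-J}$, where $J$ is an integer and $k^{-1/2}\le\eta\le2^{-8}$. Put
\[
\beta=\eta^2k\ge1,\qquad p_j=2^j\eta,\qquad n_j=\lfloor p_jn\rfloor\qquad(0\le j\le J).
\]
The positions $n_j$ are the checkpoints, and $n_J=n$. Given an order and $0\le j<J$, the \emph{prefix} $P_j$ is the set of items in positions $1,\dots,n_j$. The \emph{window} $W_j$ is the set of items in positions $n_j+1,\dots,n_{j+1}$. The sizes of both sets are within $1$ of $p_jn$. For $S\subseteq[n]$ and $U\in\{P_j,W_j\}$ define the \emph{deviation}
\[
\Delta(S,U)=\big|\,|S\cap U|-p_j|S|\,\big|.
\]

\begin{definition}[Balanced distribution]
A distribution on $\Pi_n$ is \emph{$K$-balanced} if it has the following two properties.
\begin{enumerate}
\item[(B1)] $\Pr[i\in P_0]\le K\eta$ for every item $i$.
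\item[(B2)] For all $0\le j<J$, $U\in\{P_j,W_j\}$ and $S\subseteq[n]$, and all reals $\mu\ge p_j|S|$ and $0<x\le\mu$,
\[
\Pr[\Delta(S,U)\ge x]\le K\left(\frac{\beta^2\mu^2}{x^4}+\frac{\eta^2\mu^2}{p_jx^2}\ln\Big(e+\frac{p_jk}{\mu}\Big)\right).
\]
\end{enumerate}
\end{definition}

The first term in (B2) accounts for ordinary sampling noise. The second allows a small fraction of the orders to be very bad for $S$. If $x<8\beta$, then $\beta^2\mu^2/x^4\ge\beta^2/x^2>1/64$. So for $K\ge64$ it suffices to check (B2) when $x\ge8\beta$.

\section{Constructing small balanced multi-sets}\label{sec:constructions}

\subsection{A multi-set of optimal size via concentration bounds}\label{sec:random}

\begin{theorem}\label{thm:random}
There is an $O(1)$-balanced multi-set of $\ell=\lceil\eta^{-2}\ln(en/k)\rceil$ orders. A randomized $\mathrm{poly}(n)$-time procedure finds one with probability at least $0.9$.
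\end{theorem}

\begin{proof}
Let $\Lambda=\ln(en/k)\ge1$. Draw $\ell$ independent uniformly random orders. Call an item \emph{early} if it lies in $P_1$ in more than $10\eta\ell$ of them. In each order, move the early items to the end and keep the relative order of the others. Let $\cL$ be the resulting multi-set.

\smallskip\noindent\textbf{There are few early items.}
Let $Y_i$ count the drawn orders with $i\in P_1$. Then $\E e^{Y_i}\le(1+2\eta(e-1))^\ell\le e^{4\eta\ell}$. So $i$ is early with probability at most
\[
e^{-6\eta\ell}\le e^{-\Lambda}e^{-5/\eta}\le\frac{k}{en}\cdot\frac{2\eta^2}{25}<\frac{0.03\,\beta}{n}.
\]
By Markov's inequality, with probability at least $0.97$ there are at most $\beta$ early items.

\smallskip\noindent\textbf{Deviations before the move.}
A \emph{test} consists of an index $j$, a choice of $U\in\{P_j,W_j\}$, integers $R,y$ with $2\le y\le p_jR$, and a set $S$ with $|S|\le R$. Fix a test and put $\xi=y^2/(24p_jR)$. In a uniformly random order, the mean of $|S\cap U|$ is within $1$ of $p_j|S|$, and hence at most $2p_jR$. Applying~\eqref{eq:hyper} with $t=y/2$ gives $\Pr[\Delta(S,U)\ge y]\le2e^{-\xi}$.

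Let $Y$ count the drawn orders with $\Delta(S,U)\ge y$. Since $e^{-\xi/2}\le1/\xi$, we have
\[
\E e^{\xi Y/2}\le(1+2e^{-\xi/2})^\ell\le e^{2\ell/\xi}.
\]
Put $h(R)=R\ln(e+en/R)\ge R$. By Markov's inequality, except with probability $e^{-5h(R)}$,
\begin{equation}\label{eq:test}
\frac Y\ell\le\frac4{\xi^2}+\frac{10\,h(R)}{\ell\,\xi}.
\end{equation}
For a given $R$ there are at most $e^{h(R)}$ sets $S$ and at most $R$ values of $y$. There are also at most $R$ values of $j$, because $p_j\ge2/R$. So~\eqref{eq:test} holds for all tests at once, except with probability $\sum_{R\ge1}2R^2e^{-4R}<0.05$.

From now on assume that~\eqref{eq:test} holds for all tests and that at most $\beta$ items are early. This happens with probability at least $0.9$.

\smallskip\noindent\textbf{Property (B1).}
After the move, no early item lies in $P_0$. Any other item that lies in $P_0$ after the move was previously in a position at most $n_0+\beta\le2\eta n$, that is, in $P_1$. So every item lies in $P_0$ in at most $10\eta\ell$ orders of $\cL$.

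\smallskip\noindent\textbf{Property (B2).}
The move removes at most $\beta$ items from any initial segment of positions and inserts equally many. It therefore changes each deviation by at most $2\beta$. Let $\mu\ge p_j|S|$ and $8\beta\le x\le\mu$. Consider the test with $R=\lceil\mu/p_j\rceil\le2\mu/p_j$ and $y=\lfloor x/2\rfloor\ge x/4$. A deviation of at least $x$ after the move was at least $y$ before it. For this test, $\xi\ge x^2/(768\mu)$ and
\[
h(R)\le\frac{2\mu}{p_j}\ln\Big(\frac{en}{k}\Big(e+\frac{p_jk}{\mu}\Big)\Big)
\le\frac{4\mu\Lambda}{p_j}\ln\Big(e+\frac{p_jk}{\mu}\Big).
\]
Substituting these bounds and $\Lambda/\ell\le\eta^2$ into~\eqref{eq:test} gives (B2) with an absolute constant $K$.
\end{proof}

\subsection{A deterministic polynomial time construction}

\begin{theorem}\label{thm:explicit}
An $O(1)$-balanced multi-set of $O(\eta^{-12}\log n)$ orders can be computed in deterministic $\mathrm{poly}(n)$ time.
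\end{theorem}

\begin{proof}
Consider the events $D\subseteq U$, where $D$ is a set of one to four items and $U$ is one of the $2J$ prefixes and windows. For each event, take its indicator function on $\Pi_n$ and subtract its probability under a uniformly random order. Let $\cX$ consist of these functions and their negatives. Each $X\in\cX$ has mean zero and satisfies $|X|\le1$, and $|\cX|\le4Jn^4\le4n^5$. Put $\gamma=\eta^6$ and $\ell=\lceil4\gamma^{-2}\ln|\cX|\rceil$.

\smallskip\noindent\textbf{Pessimistic estimator.}
We choose $\pi_1,\dots,\pi_\ell$ one after another, so that the quantity
\[
\Phi_s=\sum_{X\in\cX}\ \prod_{t=1}^s\Big(1+\frac\gamma2X(\pi_t)\Big)
\]
never increases. For a uniformly random $\pi_s$, the expectation of $\Phi_s$ is $\Phi_{s-1}$. It therefore suffices to fill the positions of $\pi_s$ from left to right, each time with an item that minimizes the conditional expectation of $\Phi_s$.

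These conditional expectations are easy to compute. Suppose that $r$ positions are filled, $u$ positions of $U$ are free, and $d$ items of $D$ are unplaced. If a placed item of $D$ lies outside $U$, the conditional probability of $D\subseteq U$ is $0$. Otherwise it is $\binom ud/\binom{n-r}d$. Since $\eta^{-2}\le k\le n$, we have $\ell=\mathrm{poly}(n)$, and all numbers involved are rationals of polynomial length. So the running time is $\mathrm{poly}(n)$.

Every product in $\Phi_\ell$ is positive, and hence at most $\Phi_0=|\cX|$. Taking logarithms and using $\ln(1+z)\ge z-z^2$ for $|z|\le1/2$, we get
\[
\frac1\ell\sum_{t=1}^\ell X(\pi_t)\le\frac\gamma2+\frac{2\ln|\cX|}{\gamma\ell}\le\gamma
\qquad\text{for all }X\in\cX.
\]
Thus, under $\cL=\{\pi_1,\dots,\pi_\ell\}$, every event $D\subseteq U$ has probability within $\gamma$ of its probability under a uniformly random order. In particular $\Pr[i\in P_0]\le\eta+\gamma$, which gives (B1).

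\smallskip\noindent\textbf{Property (B2).}
Write $p=p_j$, and let $\mu\ge p|S|$ and $8\beta\le x\le\mu$. Expand
\[
\Delta(S,U)^4=\sum_{i_1,\dots,i_4\in S}\ \prod_{t=1}^4\big(\one[i_t\in U]-p\big).
\]
Each product is a linear combination of the constant $1$ and indicators of events $D\subseteq U$. The absolute values of its coefficients sum to at most $(1+p)^4\le6$. Under a uniformly random order, $\E\Delta(S,U)^4=O(\mu^2)$ by~\eqref{eq:hyper}. Under $\cL$ this moment is therefore at most $O(\mu^2)+6\gamma(\mu/p)^4$.

Put $z=\eta^2\mu^2/(px^2)$. Since $\gamma\le\eta^4p^2$, Markov's inequality gives
\[
\Pr[\Delta(S,U)\ge x]\le O(\mu^2/x^4)+6z^2.
\]
If $z\le1$, then $z^2\le z$ and (B2) follows. If $z>1$, then (B2) is trivial.
\end{proof}

\section{Application to the free order multiple-choice secretary problem}\label{sec:application}

Let $k_0=(1-100\eta)k$, so that $k/2\le k_0\le k$.

\begin{center}
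\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm 1: thresholds with reserves.}
Reject the items of $P_0$. Then run phases $j=0,\dots,J-1$. In phase $j$, write $p=p_j$ and $A=\lfloor3j/2\rfloor$, and do the following.
\begin{enumerate}
\item For $0\le a\le A$ let $q_a=2^{-a}pk_0$, and let $q_{A+1}=0$. The threshold $\tau_a$ is the $\lceil q_a\rceil$-th best item of $P_j$. If $P_j$ has too few items, $\tau_a$ is a dummy that every item beats.
\item Give $\tau_a$ the quota $Q_a=\lceil q_a-q_{a+1}+4s_a\rceil$, where the reserves are
\[
s_a=2^{-a/4}\eta\sqrt p\,k\quad(a<A),\qquad s_A=2^{-A}pk.
\]
\item Accept an item of $W_j$ if it beats some $\tau_a$ whose quota is not exhausted. Charge it to the quota with the largest such index $a$.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{lemma}\label{lem:budget}
All reserves are at least $1$, and Algorithm~1 accepts at most $k$ items.
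\end{lemma}

\begin{proof}
For $a<A$ we have $s_a=2^{j/2-a/4}\eta^{3/2}k$, while $s_A=2^{-\lfloor j/2\rfloor}\eta k$. Both are at least $\eta^{3/2}k\ge\beta\ge1$. Hence $Q_a\le q_a-q_{a+1}+5s_a$. We have $\sum_{j<J}p_j<1$, $\sum_{j<J}\sqrt{p_j}<2.42$, $\sum_{a\ge0}2^{-a/4}<6.3$ and $\sum_{j\ge0}2^{-\lfloor j/2\rfloor}=4$. So the quotas of all phases sum to at most $k_0+5\eta k(2.42\cdot6.3+4)\le k$.
\end{proof}

\noindent\textbf{Defining classes and probabilistic analysis.}
Fix the values and a $K$-balanced distribution. In this section, the constants in $O(\cdot)$ depend only on $K$. Fix a phase $j$ and write $P=P_j$ and $W=W_j$.

The \emph{score} of an item of $W$ is the number of better items in $P$. An item beats $\tau_a$ exactly when its score is less than $q_a$. It belongs to \emph{class} $a$ if its score lies in $[q_{a+1},q_a)$. Let $N_a$ be the size of class $a$, and let $V_a=\max\{0,N_a-Q_a\}$ be its \emph{overflow}. Let $Z$ be the number of items in $S(k_0)\cap W$ that belong to no class, that is, whose score is at least $q_0$.

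\begin{lemma}\label{lem:overflow}
For $0\le b\le A$, at most $\sum_{a=b}^AV_a$ items of the classes $b,\dots,A$ are rejected.
\end{lemma}

\begin{proof}
If quota $a$ is not exhausted at the end of the phase, then every item of class $a$ was charged to it. So in every case at least $\min\{N_a,Q_a\}=N_a-V_a$ items are charged to quota $a$. All of them have class at least $a$. Summing over $a\ge b$ proves the claim.
\end{proof}

Put $m_a=2^{-a}pk$, so that $m_a/2\le q_a\le m_a$ for $0\le a\le A$. Define
\[
T_a(x)=(m_a^2+x^2)\left(\frac{\beta^2}{x^4}+\frac{(a+1)\eta^2}{px^2}\right).
\]
Property (B2) with $\mu=m_a+3x$ shows that, for $x>0$ and $U\in\{P,W\}$,
\begin{equation}\label{eq:tail}
\Pr[\Delta(S,U)\ge x]=O(T_a(x))\qquad\text{whenever }p|S|\le m_a+3x.
\end{equation}
The classes are random sets. To apply~\eqref{eq:tail}, we trap them inside fixed intervals of ranks.

\begin{lemma}\label{lem:classes}
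For $0\le a\le A$ and $x\ge1$,
\[
\Pr[N_a\ge q_a-q_{a+1}+4x]=O(T_a(x))\qquad\text{and}\qquad\Pr[Z\ge3x]=O(T_0(x)).
\]
\end{lemma}

\begin{proof}
Let $y^-=(q_{a+1}-x)/p$, $y^+=\lceil(q_a+x)/p\rceil$ and $I=S(y^+)\setminus S(y^-)$. By~\eqref{eq:tail}, except with probability $O(T_a(x))$, the deviations $\Delta(S(y^-),P)$, $\Delta(S(y^+),P)$ and $\Delta(I,W)$ are all less than $x$. Assume that they are.

An item of $W\cap S(y^-)$ has score at most $|S(y^-)\cap P|<py^-+x=q_{a+1}$. If an item of $W$ lies outside $S(y^+)$, then $|S(y^+)|=y^+$, and its score is at least $|S(y^+)\cap P|>py^+-x\ge q_a$. So class $a$ is contained in $I\cap W$. Since $|I|\le(q_a-q_{a+1}+2x)/p+2$ and $2p\le1\le x$, we get
\[
N_a<p|I|+x\le q_a-q_{a+1}+4x.
\]

For the second bound, let $y=k_0-x/p$ and $I'=S(k_0)\setminus S(y)$. Except with probability $O(T_0(x))$, both $\Delta(S(y),P)$ and $\Delta(I',W)$ are less than $x$. In that case every item of $W\cap S(y)$ has score less than $py+x=q_0$. Hence $Z\le|I'\cap W|<p(x/p+1)+x\le3x$.
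\end{proof}

\noindent\textbf{The loss in one phase.}
Let $\rho_j=\sqrt{p_j}+2^{-j/4}$, and note that $\sum_{j<J}\rho_j=O(1)$.

\begin{lemma}\label{lem:phase}
For every integer $1\le r\le k_0$, the expected number of items of $S(r)$ rejected in phase $j$ is $O(\eta\rho_jr)$.
\end{lemma}

\begin{proof}
We begin with two estimates on $T_a$. For $s=2^{-a/4}\eta\sqrt p\,k$ and any $t>0$,
\begin{align}
\int_s^{s+t}T_a(x)\,dx
&\le\frac{\beta^2m_a^2}{s^3}+\frac{(a+1)\eta^2m_a^2}{ps}+t\Big(\frac{\beta^2}{s^2}+\frac{(a+1)\eta^2}{p}\Big)\notag\\
&=\eta\sqrt p\,k\big(2^{-5a/4}+(a+1)2^{-7a/4}\big)+\eta t\,2^{-j}\big(2^{a/2}+a+1\big)\notag\\
&=O\big(\eta\sqrt p\,k\,2^{-a}+\eta t\,2^{a/2-j}\big).\label{eq:integral}
\end{align}
Next, let $a\le A$ and $m_a/4\le x\le m_a$. Since $m_a\ge m_A\ge2^{-j/2}\eta k$,
\begin{equation}\label{eq:gross}
T_a(x)=O\Big(\frac{\beta^2}{m_A^2}+\frac{(A+1)\eta^2}{p}\Big)=O\big(\eta p+\eta(j+1)2^{-j}\big)=O(\eta\rho_j).
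\end{equation}

By Lemma~\ref{lem:classes}, $\Pr[V_a>y]=O(T_a(s_a+y/4))$ for all $y\ge0$. For $a<A$, integrating over $y\in[0,r]$ shows that $\E\min\{r,V_a\}$ obeys the bound~\eqref{eq:integral} with $t=r$. For $a=A$ we have $s_A=m_A$, so~\eqref{eq:gross} gives $\E\min\{r,V_A\}\le r\Pr[V_A>0]=O(\eta\rho_jr)$. Moreover $\sum_{a<A}2^{a/2-j}=O(2^{-j/4})$. Hence, for every $0\le b\le A$,
\begin{equation}\label{eq:sum}
\sum_{a=b}^A\E\min\{r,V_a\}=O\Big(\eta\rho_jr+\eta\sqrt p\,k\sum_{b\le a<A}2^{-a}\Big).
\end{equation}

\smallskip\noindent\textbf{Case 1: $r\le k_0/2$.}
Let $b\le A$ be the largest index with $q_b\ge2pr$. It exists because $q_0=pk_0$. If $b<A$, then $q_{b+1}<2pr$, and so $2^{-b}k<8r$. If $b=A$, the last sum in~\eqref{eq:sum} is empty. In both cases~\eqref{eq:sum} is $O(\eta\rho_jr)$.

By~\eqref{eq:tail} and~\eqref{eq:gross}, the event $\Delta(S(r),P)\ge q_b/2$ has probability $O(\eta\rho_j)$, and on this event we lose at most $r$ items. Otherwise $|S(r)\cap P|<pr+q_b/2\le q_b$, so every item of $S(r)\cap W$ has class at least $b$. By Lemma~\ref{lem:overflow}, the number of these items that are rejected is at most
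\[
\min\Big\{r,\sum_{a\ge b}V_a\Big\}\le\sum_{a\ge b}\min\{r,V_a\}.
\]
The claim follows.

\smallskip\noindent\textbf{Case 2: $k_0/2<r\le k_0$.}
Now $k<4r$. By Lemma~\ref{lem:overflow} with $b=0$, at most $Z+\sum_a\min\{r,V_a\}$ items of $S(r)\cap W$ are rejected. The sum has expectation $O(\eta\rho_jr)$ by~\eqref{eq:sum}. To bound $Z\le k$, put $s=\eta\sqrt p\,k\ge1$. Lemma~\ref{lem:classes} and~\eqref{eq:integral} give
\[
\E Z\le3s+3\int_s^{s+k}\Pr[Z\ge3x]\,dx=O\big(\eta\sqrt p\,k+\eta k2^{-j}\big)=O(\eta\rho_jr).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:algorithm}
On any $K$-balanced distribution, Algorithm~1 has competitive ratio $1-O(\eta)$.
\end{theorem}

\begin{proof}
Let $\mathcal A$ be the accepted set, which is feasible by Lemma~\ref{lem:budget}. The sets $P_0,W_0,\dots,W_{J-1}$ partition the items. For an integer $r\le k_0$, property (B1) and Lemma~\ref{lem:phase} give
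\[
\E|S(r)\setminus\mathcal A|\le K\eta r+\sum_{j<J}O(\eta\rho_jr)=O(\eta r).
\]
For $k_0<r\le k$, the set $S(r)$ has at most $100\eta k+1=O(\eta r)$ items outside $S(k_0)$, so the same bound holds. Let $v_1\ge\dots\ge v_k$ be the $k$ largest values, and put $v_{k+1}=0$. Then
\[
\E[\mathrm{ALG}]\ge\sum_{r=1}^k(v_r-v_{r+1})\,\E|S(r)\cap\mathcal A|
\ge(1-O(\eta))\sum_{r=1}^k(v_r-v_{r+1})\,r=(1-O(\eta))\,\mathrm{OPT}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:algorithm}, there is an absolute constant $C_1\ge2^8$ such that Algorithm~1 has ratio $1-C_1\eta$ on the multi-sets of Theorems~\ref{thm:random} and~\ref{thm:explicit}. Put $C=2C_1$, and let $\eta$ be the largest power of two not exceeding $\eps/C_1$. Then $k^{-1/2}\le\eps/C<\eta\le2^{-8}$, so this choice is admissible and the ratio is at least $1-\eps$. The size bounds follow from $\eta^{-2}\le C^2/\eps^2\le k$.
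\end{proof}

\section{Lower bounds for the $k$-secretary problem}\label{sec:lower}

Let $k\le n/2$ and $\lambda=\ln(n/k)$. Theorem~\ref{thm:lower} will follow from the next statement, which says that a good distribution gives little weight to every small set of orders.

\begin{theorem}\label{thm:smallsets}
Let $10^5/\sqrt k\le\delta\le1/8$ and $\eps>0$. Suppose that an algorithm has competitive ratio $1-\eps$ when its order is drawn from $\cD$. Then every set $\Pi$ of at most $\lambda/(80\delta^2)$ orders satisfies $\cD(\Pi)<C_2\,\eps/\delta$, where $C_2=10^{11}$.
\end{theorem}

\subsection{Hard assignments of values for a small set of orders}

Let $\Pi=\{\pi_1,\dots,\pi_m\}$. We may assume that $\cD(\Pi)>0$, and we put $w_j=\cD(\pi_j)/\cD(\Pi)$. Let $B_j$ be the set of the last $\lceil n/2\rceil$ items of $\pi_j$.

The numbers $\sum_jw_j\one[i\in B_j]$, for $i\in[n]$, lie in $[0,1]$ and have average at least $1/2$. So at least $n/3$ of them are at least $1/4$. Fix a set $N$ of $\lceil n/4\rceil$ items such that
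\begin{equation}\label{eq:late}
\sum_jw_j\one[i\in B_j]\ge\frac14\qquad\text{for all }i\in N.
\end{equation}
Put $\kappa=\lfloor k/20\rfloor\ge k/40$ and $d=\delta\kappa/2000$. Fix a set $F\subseteq[n]\setminus N$ of size $k-\kappa$. For $\sigma\in\{-1,1\}^m$, $\theta\in\mathbb R$ and $i\in N$, define
\[
Y_i(\sigma)=\delta\sum_{j:\,i\in B_j}\sigma_j,\qquad
f_i(\sigma,\theta)=\min\{1,e^{\theta+Y_i(\sigma)}\},\qquad
G(\sigma,\theta)=\sum_{i\in N}f_i(\sigma,\theta).
\]
The function $G(\sigma,\cdot)$ is continuous, tends to $0$ at $-\infty$, and increases strictly until it reaches $|N|>\kappa$. Let $\theta^*(\sigma)$ be the unique solution of $G(\sigma,\theta)=\kappa$.

\begin{definition}[Hard assignment]
Draw $\sigma$ uniformly, and then draw $\theta$ uniformly from $[\theta^*(\sigma)-2\delta,\theta^*(\sigma)+2\delta]$. Independently, draw independent uniform numbers $u_i\in[0,1]$ for $i\in N$, and a uniformly random set $M\subseteq[n]$ of size $\lfloor d/2\rfloor$. Let
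\[
H=F\cup\{i\in N:u_i\le f_i(\sigma,\theta)\}.
\]
The items of $M$ get value $1$, the items of $H\setminus M$ get value $2$, and all other items get value $0$.
\end{definition}

We first show that the truncation of $f_i$ at $1$ does little harm. Call a pair $(\sigma,j)$ \emph{good} if there is a set $T\subseteq N\cap B_j$ such that
\[
f_i(\sigma,\theta^*(\sigma))\le\frac12\ \text{ for all }i\in T,
\qquad\text{and}\qquad
\sum_{i\in T}f_i(\sigma,\theta^*(\sigma))\ge\frac\kappa{16}.
\]

\begin{lemma}\label{lem:good}
If $\sigma$ is uniform and $j$ is drawn independently from $w$, then $(\sigma,j)$ is good with probability at least $1/16$.
\end{lemma}

\begin{proof}
Call $i\in N$ \emph{extreme} if $|Y_i(\sigma)|>\lambda/2$. By Hoeffding's inequality and the bound $\delta^2m\le\lambda/80$, this has probability at most
\[
2\exp\Big(-\frac{\lambda^2}{8\delta^2m}\Big)\le2\Big(\frac kn\Big)^{10}\le\frac{k}{256\,n}.
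\]
The expected number of extreme items is thus at most $k/256\le\kappa/4$. So with probability at least $1/2$ there are at most $\kappa/2$ of them. Fix such a $\sigma$, write $f_i=f_i(\sigma,\theta^*(\sigma))$, and let $N'\subseteq N$ be the set of items that are not extreme. Then $|N'|\ge n/4-\kappa/2\ge n/5$.

If some $i\in N'$ had $f_i>1/2$, then every $i'\in N'$ would have $f_{i'}>e^{-\lambda}/2=k/(2n)$. This would give $\kappa=G(\sigma,\theta^*(\sigma))>k/10$, which is false. So $f_i\le1/2$ on $N'$.

Let $\Gamma=\sum_{i\in N'}f_i$ and $\Gamma_j=\sum_{i\in N'\cap B_j}f_i\le\Gamma$. The extreme items contribute at most $\kappa/2$ to $G$, so $\Gamma\ge\kappa/2$. By~\eqref{eq:late}, $\sum_jw_j\Gamma_j\ge\Gamma/4$. Hence $\Gamma_j\ge\Gamma/8\ge\kappa/16$ with probability at least $1/8$ over $j$. For such $j$ we take $T=N'\cap B_j$.
\end{proof}

Given a pair $(\sigma,j)$, let $\sigma^+$ and $\sigma^-$ be the vectors obtained from $\sigma$ by setting its $j$-th coordinate to $+1$ and to $-1$.

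\begin{lemma}\label{lem:interval}
Let $(\sigma,j)$ be good. There is an interval $I$ of length at least $\delta/60$ such that every $\theta\in I$ is within $2\delta$ of both $\theta^*(\sigma^+)$ and $\theta^*(\sigma^-)$, and satisfies
\[
G(\sigma^-,\theta)\le\kappa-d,\qquad\kappa+d\le G(\sigma^+,\theta)\le2\kappa.
\]
\end{lemma}

\begin{proof}
Let $\theta_1=\theta^*(\sigma^+)$ and $\theta_2=\theta^*(\sigma^-)$. From $G(\sigma^-,\theta)\le G(\sigma^+,\theta)\le G(\sigma^-,\theta+2\delta)$ we get $\theta_1\le\theta_2\le\theta_1+2\delta$. One of $\theta_1,\theta_2$ equals $\theta^*(\sigma)$.

For $\theta\in[\theta_1,\theta_2]$ and either sign, the exponent $\theta+Y_i(\sigma^\pm)$ differs from $\theta^*(\sigma)+Y_i(\sigma)$ by at most $4\delta<\ln2$. So on this interval the terms $f_i(\sigma^\pm,\theta)$ with $i\in T$ are not truncated, and their sum is at least $\kappa/32$. The remaining terms are nondecreasing in both $\theta$ and $\sigma_j$. It follows that both functions $G(\sigma^\pm,\cdot)$ grow at rate at least $\kappa/32$ on $[\theta_1,\theta_2]$. Since $T\subseteq B_j$, it also follows that
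\[
e^{\theta_2-\theta_1}\kappa\ \ge\ G(\sigma^+,\theta_2)\ \ge\ G(\sigma^-,\theta_2)+(e^{2\delta}-1)\frac\kappa{32}\ \ge\ \Big(1+\frac\delta{16}\Big)\kappa.
\]
Hence $\theta_2-\theta_1\ge\delta/20$.

Let $I$ be the middle third of $[\theta_1,\theta_2]$. For $\theta\in I$, both $G(\sigma^+,\theta)-\kappa$ and $\kappa-G(\sigma^-,\theta)$ are at least $(\delta/60)(\kappa/32)\ge d$. Finally, $G(\sigma^+,\theta)\le e^{2\delta}\kappa\le2\kappa$.
\end{proof}

Let $\Reg_j(\sigma,\theta)$ be the expected regret of the algorithm on the hard assignment, given $\sigma$, $\theta$ and the order $\pi_j$. The expectation is over the numbers $u_i$, the set $M$ and the coins of the algorithm.

\begin{lemma}\label{lem:pair}
If $(\sigma,j)$ is good and $\theta\in I$, then $\Reg_j(\sigma^+,\theta)+\Reg_j(\sigma^-,\theta)\ge d/24$.
\end{lemma}

\begin{proof}
Couple the two runs by using the same numbers $u_i$, the same set $M$ and the same coins. Let $H^+$ and $H^-$ be the two versions of $H$. By Lemma~\ref{lem:interval}, $\E|H^+|\ge k+d$ and $\E|H^-|\le k-d$, and both variances are at most $2\kappa$. The assumption $\delta\ge10^5/\sqrt k$ gives $d^2\ge32\kappa$. By Chebyshev's inequality, the event
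\[
|H^+|\ge k+d/2\qquad\text{and}\qquad|H^-|\le k-d/2
\]
has probability at least $1-16\kappa/d^2\ge1/2$. This event is independent of $M$. Assume that it occurs.

For $i\notin B_j$, the value of item $i$ does not depend on $\sigma_j$. The two runs therefore coincide on the first $\lfloor n/2\rfloor$ positions of $\pi_j$, and they accept the same number $z$ of items from $M\setminus B_j$. In the run with $\sigma^+$, at least $k$ items have value $2$, so the regret is at least $z$. In the run with $\sigma^-$, at most $k$ items have positive value, so the regret is at least $|M\setminus B_j|-z$.

The two regrets thus sum to at least $|M\setminus B_j|$, whose expectation is at least $|M|/3\ge d/12$. Multiplying by the probability of the event proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smallsets}]
Run the algorithm on a hard assignment drawn independently of the order. Let
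\[
\overline{\Reg}_j(\sigma)=\frac1{4\delta}\int_{\theta^*(\sigma)-2\delta}^{\theta^*(\sigma)+2\delta}\Reg_j(\sigma,\theta)\,d\theta .
\]
Regret is nonnegative. So by Lemmas~\ref{lem:good}--\ref{lem:pair}, the expected regret conditioned on $\pi\in\Pi$ is
\[
\E_{\sigma,j}\,\frac{\overline{\Reg}_j(\sigma^+)+\overline{\Reg}_j(\sigma^-)}2
\ \ge\ \frac1{16}\cdot\frac12\cdot\frac1{4\delta}\cdot\frac\delta{60}\cdot\frac d{24}
\ \ge\ \frac{\delta k}{2\cdot10^{10}}.
\]
On the other hand, every hard assignment has $\mathrm{OPT}\le2k$, so the unconditional expected regret is at most $2\eps k$. Therefore $\cD(\Pi)\le4\cdot10^{10}\eps/\delta<C_2\,\eps/\delta$.
\end{proof}

\subsection{Support size and entropy lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $\eps_0=1/(16C_2)$ and $\delta_0=C_2\eps$, so that $10^5/\sqrt k\le\delta_0\le1/16$. Let
\[
h=\log\frac{\lambda}{80\delta_0^2}=\log\log\frac nk+2\log\frac1\eps-O(1).
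\]
By Theorem~\ref{thm:smallsets} with $\delta=\delta_0$, every set of at most $2^h$ orders has probability less than $1$. So the support of $\cD$ has more than $2^h=\Omega(\eps^{-2}\log(n/k))$ elements.

For the entropy, let $X=\log(1/\cD(\pi))$ with $\pi\sim\cD$, and let $t_0=2\log(1/(8\delta_0))$. At most $2^{h-t}$ orders satisfy $X\le h-t$. For $0\le t\le t_0$, Theorem~\ref{thm:smallsets} with $\delta=2^{t/2}\delta_0$ therefore gives
\[
\Pr[X\le h-t]\le2^{-t/2}.
\]
For $t>t_0$ this probability is at most $2^{-t_0/2}=8\delta_0=\eps/(2\eps_0)$, and for $t>h$ it is zero. Also $h-t_0=\log(0.8\lambda)\le\log\log(n/k)$, and $\log\log(n/k)\ge0$. We conclude that
\[
\cH(\cD)=\E X\ \ge\ h-\int_0^\infty\Pr[X\le h-t]\,dt\ \ge\ h-\frac2{\ln2}-\frac{\eps}{2\eps_0}\log\log\frac nk.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
Theorem~\ref{thm:lower} gives both lower bounds. Theorem~\ref{thm:main}(a) gives the upper bound on the support size. Here we use that $\log(2n/k)\le2\log(n/k)$ and $\log\binom nk=\Theta(k\log(n/k))$ for $k\le n/2$.

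For the upper bound on entropy, let $\cL$ be the multi-set of Theorem~\ref{thm:main}(a) for error $\eps/2$. With probability $\eps/2$ use one fixed order, and otherwise draw the order from $\cL$. The competitive ratio is at least $(1-\eps/2)^2\ge1-\eps$. The entropy is at most
\[
1+\Big(1-\frac\eps2\Big)\log|\cL|\ \le\ \Big(1-\frac\eps2\Big)\log\log\frac nk+2\log\frac1\eps+O(1).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AWY14}
S.~Agrawal, Z.~Wang, and Y.~Ye.
A dynamic near-optimal algorithm for online linear programming.
\emph{Operations Research}, 62(4):876--890, 2014.

\bibitem{AG19}
A.~Arlotto and I.~Gurvich.
Uniformly bounded regret in the multisecretary problem.
\emph{Stochastic Systems}, 9(3):231--260, 2019.

\bibitem{AKW14}
P.~D. Azar, R.~Kleinberg, and S.~M. Weinberg.
Prophet inequalities with limited information.
In \emph{SODA}, 2014. arXiv:1307.3736.

\bibitem{GS20}
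A.~Gupta and S.~Singla.
Random-order models.
In \emph{Beyond the Worst-Case Analysis of Algorithms}. Cambridge University Press, 2020. arXiv:2002.12159.

\bibitem{HKKO22}
M.~T. Hajiaghayi, D.~R. Kowalski, P.~Krysta, and J.~Olkowski.
Optimal algorithms for free order multiple-choice secretary.
arXiv:2207.10703, 2022.

\bibitem{HKKO24}
M.~T. Hajiaghayi, D.~R. Kowalski, P.~Krysta, and J.~Olkowski.
Online sampling and decision making with low entropy.
In \emph{IJCAI}, pages 4080--4088, 2024. Full version: arXiv:2111.13203.

\bibitem{Hoe63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58(301):13--30, 1963.

\bibitem{KKN15}
T.~Kesselheim, R.~Kleinberg, and R.~Niazadeh.
Secretary problems with non-uniform arrival order.
In \emph{STOC}, 2015. arXiv:1502.02155.

\bibitem{Kle05}
R.~Kleinberg.
A multiple-choice secretary algorithm with applications to online auctions.
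In \emph{SODA}, pages 630--631, 2005.

\bibitem{MMSWW26}
M.~Mahdian, J.~Mao, E.~Sun, K.~Wang, and Y.~Wang.
Additively competitive secretaries.
arXiv:2602.12632, 2026.

\bibitem{RT00}
J.~Radhakrishnan and A.~Ta-Shma.
Bounds for dispersers, extractors, and depth-two superconcentrators.
\emph{SIAM Journal on Discrete Mathematics}, 13(1):2--24, 2000.

\bibitem{Rag88}
P.~Raghavan.
Probabilistic construction of deterministic algorithms: approximating packing integer programs.
\emph{Journal of Computer and System Sciences}, 37(2):130--143, 1988.

\bibitem{You95}
N.~E. Young.
Randomized rounding without solving the linear program.
In \emph{SODA}, pages 170--178, 1995.

\bibitem{Zuc97}
D.~Zuckerman.
Randomness-optimal oblivious sampling.
\emph{Random Structures \& Algorithms}, 11(4):345--367, 1997.

\end{thebibliography}

\end{document}
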